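\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\FM}{\mathfrak{M}}
\newcommand{\FU}{\mathfrak{U}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\rmH}{\mathrm{H}}
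\newcommand{\BM}{\mathrm{BM}}
\newcommand{\BGm}{\mathrm{B}\mathbf{G}_{\mathrm{m}}}
\newcommand{\Exact}{\mathfrak{Exact}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}

\title{CoHAs of K3 surfaces do not deform to Yangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By work of Botta--Davison and Schiffmann--Vasserot, a torus rescaling the symplectic form deforms the cohomological Hall algebra (CoHA) of a preprojective algebra into the positive half of the Maulik--Okounkov Yangian. A K3 surface has no such torus. Its CoHAs nevertheless degenerate to enveloping algebras of current algebras, as Yangians do, and one may ask for an algebraic construction of a K3 Yangian. In this paper, we show that this deformation problem is obstructed for every polarized K3 surface. We consider the $2$-Calabi--Yau category generated by points and stable bundles of slope zero, whose moduli spaces are the Uhlenbeck spaces. We prove that every graded flat deformation of its CoHA to which the tautological operators lift has Planck constant zero. The obstruction occurs at a finite order, bounded independently of the surface. We assume no coproduct, $R$-matrix or double. Instead, we show that every deformation satisfies an equivariant index formula for the structure sheaf, and we conclude by an algebraic form of the Atiyah--Hirzebruch vanishing theorem.
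\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

Convolution along short exact sequences turns the Borel--Moore homology of the stack of objects of a $2$-Calabi--Yau abelian category into an algebra, its cohomological Hall algebra. For sheaves on surfaces, and for other hearts in their derived categories, it is constructed in \cite{KV,PS,DPS,DHS22}. The known structure theory treats preprojective algebras, Higgs bundles and K3 surfaces alike. Davison, Hennecart and Schlegel Mejia \cite{DHS23} prove a PBW theorem and identify the BPS Lie algebra $\mathfrak{n}$ with half of a generalized Kac--Moody algebra. Hennecart and Jindal \cite{HJ} prove that the associated graded of the CoHA for the less perverse filtration is $\mathbf{U}(\mathfrak{n}[u])$. For semistable sheaves on a symplectic surface, the CoHA itself is an enveloping algebra \cite{DHKSV}.

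For preprojective algebras, these results describe the classical limit of a quantum group. Equivariance for a torus rescaling the symplectic form deforms the CoHA into the positive half of the Maulik--Okounkov Yangian \cite{MO,BD,SV}, and the less perverse filtration becomes the order filtration of the Yangian \cite[\S9]{HJ}. This raises the question whether every $2$-Calabi--Yau CoHA is the limit of a Yangian.

The test case is a K3 surface. It has no vector fields, so the deformation would have to be built algebraically. Several pieces of such a construction are available. A spherical object contributes half of $\mathfrak{sl}_2[u]$, which has Drinfeld's Yangian. The CoHA of points on a surface has a presentation of affine Yangian type, with the first Chern class in the role of the Planck constant \cite{MMSV,Neg}, and Hilbert schemes of points carry an $R$-matrix \cite{Arb}. Configurations of $(-2)$-curves of type ADE give affine Yangians \cite{DPSSV}. We show that on a K3 surface the first two pieces already cannot be part of one deformation of the CoHA.

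\subsection{Main results}

Let $S$ be a polarized complex K3 surface and $H=\rmH^*(S,\C)$. Let $\CC\subseteq \mathrm{D}^{\mathrm{b}}(S)$ be the \emph{Uhlenbeck category}. It is generated under extensions by the skyscraper sheaves $\CO_x$ and the shifts $E[1]$ of slope-stable vector bundles of slope zero. We denote by $\CA=\bigoplus_v\CA_v$ its CoHA, graded by the Chern character $v$, and we put $\alpha=\ch(\CO_S[1])$ and $\delta=\ch(\CO_x)$. The cohomology of the Hilbert scheme $S^{[n]}$ is a quotient of $\CA_{\alpha+n\delta}$. This is the K3 counterpart of the quiver obtained by attaching a loop-free vertex to the Jordan quiver.

The algebra $\CA$ has two kinds of tautological derivations (\S\ref{ss:taut}). The raising operators $t_d(\gamma)$, for $d\geq0$ and $\gamma\in H$, are given by the K\"unneth components of the universal Chern character. They have degree $d$ and are linear in $\gamma$. The lowering operator $\partial$ has degree $-1$. With $t_{-1}=0$, they satisfy
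\begin{equation}\label{eq:tautrel}
[t_d(\gamma),t_{d'}(\gamma')]=0,\qquad [\partial,t_d(\gamma)]=t_{d-1}(\gamma),\qquad t_0(\gamma)=\int_S\gamma\, v\quad\text{in class }v .
\end{equation}

\begin{definition}\label{def:deformation}
Let $2\leq N\leq\infty$ and $\kk=\C[\hbar]/(\hbar^N)$, with $\deg\hbar=1$ and $\hbar^\infty=0$. A \emph{deformation} of $\CA$ over $\kk$ consists of
\begin{enumerate}
\item a graded associative $\kk$-algebra $\CB=\bigoplus_v\CB_v$, each $\CB_v$ being a free graded $\kk$-module;
\item $\kk$-linear derivations $t_d(\gamma)$ (linear in $\gamma$) and $\partial$ of degrees $d$ and $-1$, which preserve each $\CB_v$ and satisfy \eqref{eq:tautrel};
\item an isomorphism $\CB/\hbar\CB\cong\CA$ respecting the products, the gradings and the derivations.
\end{enumerate}
\end{definition}

The positive half of a Yangian has this structure: the $t_d$ come from the Cartan subalgebra, and $\partial$ generates the shift of the spectral parameter. For a preprojective algebra, the CoHA equivariant for a one-dimensional torus is a deformation in this sense.

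Let $e_0$ be the lowest degree generator of $\CB_\alpha$ and $e_1=-t_1(\pt)e_0$. In any deformation there is a unique $c\in\C$ such that
\[
[e_1,e_0]=c\hbar\,e_0^2
\]
(Lemma~\ref{lem:lift}). We call $c$ the \emph{Planck constant} of $\CB$. For $c\neq0$ this is the basic relation of the Yangian of $\mathfrak{sl}_2$. At a loop-free vertex of a quiver, $c$ is up to sign the weight of the symplectic form, so it is nonzero for the Maulik--Okounkov Yangian.

\begin{theorem}[= Theorem~\ref{thm:main}]\label{thm:intro1}
There is an integer $N_0$ with the following property. For every polarized K3 surface and every $N_0\leq N\leq\infty$, every deformation of $\CA$ over $\C[\hbar]/(\hbar^N)$ has Planck constant zero.
\end{theorem}

Theorem~\ref{thm:intro1} follows from an identity that holds for all $N$. For formal variables $\sigma$ and $\pi$, we write $z^3+\sigma z-\pi=\prod_{i=1}^3(z-\tau_i)$ and set
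\[
\hat{A}(\sigma,\pi;s)=\prod_{i=1}^3\frac{\tau_is/2}{\sinh(\tau_is/2)}\in\mathbf{Q}[\sigma,\pi][[s]] .
\]

\begin{theorem}[= Proposition~\ref{prop:R} + Theorem~\ref{thm:index}]\label{thm:intro2}
Let $\CB$ be a deformation of $\CA$ over $\kk$ with Planck constant $c$. Then $\CB_\delta\cong\sH[u]$ for a commutative Frobenius $\kk$-algebra $\sH$ deforming $H$. Let $\int_{\sH}$ be its trace and $\se$ its Euler class. There is $\sigma\in\sH$ lifting $c_2(S)$ such that
\begin{equation}\label{eq:index}
2\sinh^2(c\hbar s/2)\int_{\sH}\hat{A}(\sigma,c\hbar\se;s)=c\hbar s^3\sinh(c\hbar s)\qquad\text{in }\kk[[s]] .
\end{equation}
\end{theorem}

Suppose that a circle acted on $S$ and rescaled the symplectic form with weight $c$. The $\tau_i$ would then be the equivariant Chern roots of the Calabi--Yau threefold $S\times\mathbf{A}^1$, and \eqref{eq:index} would say that the equivariant index of the Dirac operator of $S$ is $2\cosh(c\hbar s/2)$. Atiyah and Hirzebruch \cite{AH} showed that such an index must vanish, by studying the fixed point formula at infinity. We use their idea in the last step of the proof. The main work is to derive \eqref{eq:index} from flatness and associativity alone, and this has two parts.
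\begin{enumerate}
\item Every deformation has Cartan currents: commuting past a generator of class $\alpha$ or $\delta$ with large spectral parameter is an automorphism (Theorem~\ref{thm:exchange}). This construction is modelled on Davison's localized coproduct \cite{Dav17}.
\item Every derivation commuting with the raising operators acts on $\CB_\alpha$ and $\CB_\delta$ as a tautological class does (Theorem~\ref{thm:derivations}). This step is global. It uses the projectivity of moduli spaces of rank two sheaves and Markman's theorem \cite{Mar}.
\end{enumerate}

\subsection{Conventions and notations}
\begin{enumerate}
\item Homology and cohomology have complex coefficients. \emph{Degree} means half of the cohomological degree. Thus $\pt\in H$ has degree $2$, and $\td_S=1+2\,\pt$.
\item Tensor products of $\kk$-modules are taken over $\kk$. The flip of a tensor $f$ is written $f^{21}$.
\item A module over a commutative algebra is \emph{finite} if it is finitely generated over a finitely generated subalgebra. The algebra then acts through a finitely generated quotient, so completions of finite modules have their usual properties.
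\item The letters $\epsilon,\epsilon'$ denote elements of $\{\alpha,\delta\}$.
\end{enumerate}

\section{The cohomological Hall algebra of the Uhlenbeck category}

We collect here the geometric facts about $\CA$ that we need.

\subsection{Moduli stacks}

The objects of $\CC$ are the complexes $F$ with cohomology in degrees $-1$ and $0$ such that $\CH^{-1}(F)$ is zero or torsion-free and slope-semistable of slope zero, and $\CH^0(F)$ has finite length. They are the semistable objects of phase one for a Bridgeland stability condition \cite{Bri} on the vertical wall. The category $\CC$ is abelian of finite length, with simple objects $\CO_x$ and $E[1]$ as above. The stack $\FM_v$ of objects of class $v$ is of finite type and has a projective good moduli space, whose points are those of the Uhlenbeck compactification \cite{Taj}.

Let $\Gamma$ be the monoid of Chern characters of objects of $\CC$, and put $r=-\ch_0$ and $n=\ch_2$. By the Bogomolov inequality and the Hodge index theorem, $(r,n)$ maps $\Gamma$ to $\mathbf{N}^2$ with finite fibres. A simple object $E[1]$ with $n=0$ has $\chi(E)>0$, so $E\cong\CO_S$. Since $\rmH^1(\CO_S)=0$, we get $\FM_{k\alpha}=\mathrm{B}\GL_k$. We also have $\FM_\delta=S\times\BGm$.

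\begin{lemma}\label{lem:quotient}
Fix $r_0\geq 1$. There is a vector bundle $G$ on $S$ such that, for $r(v)\leq r_0$, the complex $V=\RHom(G,F)$ is a vector bundle on $\FM_v$ whose frame bundle $Y_v$ is a quasi-projective scheme with a linearized ample line bundle. In particular, $\FM_v=Y_v/\GL_{\rk V}$ has the resolution property.
\end{lemma}
\begin{proof}
Let $G=\Sym^{r_0}T_S$. It is slope-stable because $S$ has holonomy $\mathrm{SU}(2)$. It has $c_1(G)=0$, $\rk G>r_0$ and $-\ch_2(G)>2\rk G$. For a stable bundle $E$ of slope zero and rank at most $r_0$, we get $\Hom(G,E)=\Hom(E,G)=0$ and $\chi(G,E)<0$. So $\RHom(G,-)$ is nonzero and concentrated in degree zero on every simple object with $r\leq r_0$. It is therefore exact and faithful on their extensions, and $Y_v$ is an algebraic space. It is cohomologically affine, hence affine, over the projective good moduli space \cite{Alp}.
\end{proof}

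\subsection{Cohomological Hall algebra structure}\label{ss:product}

Let $\Exact_{v,w}$ be the stack of exact sequences $0\to F'\to F\to F''\to0$ in $\CC$ with $F'$ of class $v$ and $F''$ of class $w$. In the correspondence
\[
\FM_v\times\FM_w\xleftarrow{\;q\;}\Exact_{v,w}\xrightarrow{\;p\;}\FM_{v+w},
\]
the map $p$ is proper and representable. If a complex of vector bundles $C^0\to C^1\to C^2$ represents $\RHom(F'',F')$, then $\Exact_{v,w}$ is the zero locus of the induced section of $C^2$ on the vector bundle stack $C^1/C^0$. Smooth pullback followed by the refined Gysin map gives a map $q^!$, which does not depend on the chosen complex.

We put $\CA_v=\rmH^{\BM}_*(\FM_v)$, with $\rmH^{\BM}_i$ in degree $-(i+\chi(v,v))/2$. The maps $p_*q^!$ make $\CA$ a graded associative algebra \cite{KV,DPS,DHS22}. As in \cite{HJ}, we multiply them by $(-1)^{\psi(v,w)}$, where $\psi$ is a bilinear form with symmetrization $\chi$.

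\subsection{Raising and lowering operators}\label{ss:taut}

Let $\mathcal{F}$ be the universal complex on $\FM_v\times S$. For $\gamma\in H$, let $t_d(\gamma)\in\rmH^{2d}(\FM_v)$ be the component of degree $d$ of $\int_S\gamma\ch(\mathcal{F})$. These classes are additive in exact sequences, so they act on $\CA$ by derivations. The action of $\BGm$ on $\FM_v$ gives a coaction $\CA_v\to\C[u]\otimes\CA_v$, and $\partial$ is the coefficient of $u$. It is a derivation because $p$ and $q$ are equivariant, and \eqref{eq:tautrel} holds (compare \cite[\S4]{Dav22} and \cite[\S5]{HJ}).

Let $\ft=\bigoplus_{d\geq1}t_d(H)$ be the graded vector space of these symbols. It has dimension $24$ in each positive degree. By Grothendieck--Riemann--Roch, the Chern classes of the bundle $V$ of Lemma~\ref{lem:quotient} come from $\Sym\ft$. Equivariant homology and cohomology of a variety are finitely generated over the cohomology of the classifying space. Hence the Borel--Moore homology and the cohomology of $\FM_{v_1}\times\dots\times\FM_{v_k}$ and of $\Exact_{v_1,v_2}$ are finite modules for the diagonal action of $\Sym\ft$.

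Let $x_\epsilon\in\CA_\epsilon$ be the fundamental class. Then $\CA_\alpha=\C[u]x_\alpha$ and $\CA_\delta=H[u]x_\delta$, and $t_d(\gamma)$ acts on these modules by
\begin{equation}\label{eq:tvalues}
t_d(\gamma)^\alpha=-\frac{u^d}{d!}\int_S\gamma,\qquad\qquad t_d(\gamma)^\delta=\bigl(\gamma\,\td_S^{-1}e^u\bigr)_d .
\end{equation}
Here $(-)_d$ is the component of degree $d$. Both modules are cyclic over $\Sym\ft$.

\subsection{Semistable objects}

We use the slope $\nu=r/(r+n)$ on $\CC$. Objects with $r=0$ are semistable. An object with $r>0$ is semistable if and only if it is $E[1]$ with $E$ Gieseker semistable. Indeed, a semistable object with $r>0$ has no quotient $\CO_x$, and the quotients of $E[1]$ in $\CC$ are given by the maps $E\to E''$ with cokernel of finite length and $E''[1]\in\CC$.

Let $\FU_v\subseteq\FM_v$ be the semistable locus and $\overline{\CA}_v=\rmH^{\BM}_*(\FU_v)$. A \emph{type} of $v$ is a sequence of nonzero classes with sum $v$ and strictly decreasing slopes. To any sequence of classes $(v_i)$ we attach the plane path with steps $(r(v_i)+n(v_i),r(v_i))$.

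\begin{proposition}\label{prop:HN}
The restriction $\CA_v\to\overline{\CA}_v$ is surjective. If $L_w\subseteq\CA_w$ are graded subspaces mapping isomorphically to $\overline{\CA}_w$, then multiplication is an isomorphism
\[
\bigoplus_{\text{types }(v_1,\dots,v_k)\text{ of }v}L_{v_1}\otimes\dots\otimes L_{v_k}\longrightarrow\CA_v .
\]
\end{proposition}
\begin{proof}
This is a cohomological wall-crossing isomorphism as in \cite{DM}, and we recall the argument. Stratify $\FM_v$ by Harder--Narasimhan type. For semistable objects with $\nu(F_i)>\nu(F_j)$, we have $\Ext^2(F_j,F_i)=\Hom(F_i,F_j)^*=0$. So the stack of Harder--Narasimhan filtrations of a given type is an iterated vector bundle stack over $\prod_i\FU_{v_i}$, and it maps properly and bijectively onto the stratum. The Borel--Moore homology of the stratum is therefore $\bigotimes_i\overline{\CA}_{v_i}$.

The Borel--Moore homology of a stack of Gieseker semistable sheaves on a K3 surface is pure \cite[Theorem~A]{Dav21}. Hence all connecting maps of the stratification vanish. A product in $L_{v_1}\cdots L_{v_k}$ is supported on the stratum of this type and on strata with a higher path. Its restriction to the stratum is the corresponding tensor, up to sign. So multiplication is triangular with invertible diagonal.
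\end{proof}

\begin{lemma}\label{lem:ranktwo}
Let $n\geq1$, $v'=\alpha+(n+1)\delta$, $v''=\alpha+n\delta$ and $v=v'+v''$.
\begin{enumerate}
\item The stacks $\FU_{v'}$, $\FU_{v''}$ and $\FU_v$ are smooth, and $\Sym\ft$ surjects onto their cohomology. For fixed $d$ and $n\gg0$, the first two surjections are bijective in degrees at most $d$.
\item The image of $x_\delta^nx_\alpha$ in $\overline{\CA}_{\alpha+n\delta}$ is $\pm n!$ times the fundamental class.
\item The product descends to a map $\mu\colon\rmH^*(\FU_{v'}\times\FU_{v''})=\overline{\CA}_{v'}\otimes\overline{\CA}_{v''}\to\overline{\CA}_v$. If $\eta\neq0$ has degree at most $2n-2$, then $\mu(\eta\eta')\neq0$ for some $\eta'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $\FU_{\alpha+n\delta}=S^{[n]}\times\BGm$. A sheaf $E$ with $E[1]$ of class $v$ has rank two and odd Euler characteristic $3-2n$, so it is stable if it is semistable. The line bundle $\mathcal{L}=\det\mathrm{R}\Gamma(E)\otimes(\det E)_x^{\otimes(n-1)}$ has weight one. It identifies $\FU_v$ with $M\times\BGm$, where $M$ is a smooth projective fine moduli space.

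The cohomology of a projective fine moduli space of stable sheaves on a K3 surface is generated by the K\"unneth components of the universal Chern character \cite{Mar}. This gives the surjectivity. By G\"ottsche's formula \cite{Got}, the Poincar\'e series of $S^{[n]}\times\BGm$ converges to $\prod_{j\geq1}(1-q^j)^{-24}$, which is that of $\Sym\ft$.

(2) Both classes have degree $-n$. Over the locus of reduced subschemes there are no obstructions, and the stack of flags is the \'etale cover of degree $n!$ that orders the points.

(3) Let $E$ be stable and let $0\to F'\to E[1]\to F''\to0$ be exact, with classes $v'$ and $v''$. Then $\CH^0(F'')=0$. Also $\CH^0(F')=0$, since otherwise $\CH^{-1}(F')$ would be an ideal sheaf of colength at most $n$ and would destabilize $E$. So the sequence is the shift of a nonsplit extension
\[
0\to I_{Z'}\to E\to I_{Z''}\to0,\qquad (Z',Z'')\in X=S^{[n+1]}\times S^{[n]} .
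\]
Conversely, every such nonsplit extension is stable. A destabilizing subsheaf of rank one has slope zero and Euler characteristic at least $\chi(I_{Z''})$. It cannot lie in $I_{Z'}$, so it maps isomorphically to $I_{Z''}$ and splits the extension. This describes $p^{-1}(\FU_v)$ and shows that $\mu$ is defined.

Since $\Hom(I_{Z''},I_{Z'})=0$, the complex $\RHom(I_{Z''},I_{Z'})$ is represented on $X$ by $C^1\to C^2$ with $\rk C^1-\rk C^2=2n-1$. Let $P$ be the zero locus of the induced section of $C^2(1)$ on the bundle $\mathbf{P}(C^1)$ of lines, and let $[P]$ be its localized Euler class. Then $\mathcal{L}$ identifies $p^{-1}(\FU_v)$ with $P\times\BGm$. We can write
\[
\rmH^*(\FU_{v'}\times\FU_{v''})=\rmH^*(X)[h,w],
\]
where $h$ pulls back to $c_1(\CO_P(1))$ and $w$ pulls back to $c_1(\mathcal{L})$.

The map $\mu$ followed by integration over $M$ is $\C[w]$-linear, and on $\rmH^*(X)[h]$ it is $\pm\int_{[P]}$. The pushforward of $h^k\cap[P]$ to $X$ is $c_{k-2n+2}(C^2-C^1)$. This is $0$ for $k<2n-2$ and $1$ for $k=2n-2$. Expand $\eta$ in powers of $w$, choose a nonzero coefficient, and let $\beta h^j$ be its term of highest degree in $h$. By Poincar\'e duality there is $\beta'$ with $\int_X\beta\beta'\neq0$. Then $\eta'=\beta'h^{2n-2-j}$ has the required property.
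\end{proof}

\subsection{Quadratic relations}

For $f\in\rmH^*(\FM_\epsilon)\otimes\rmH^*(\FM_{\epsilon'})$, we write $\langle f\rangle_{\epsilon\epsilon'}\in\CA_{\epsilon+\epsilon'}$ for the product of $f\cdot(x_\epsilon\otimes x_{\epsilon'})$. We put $z=u\otimes1-1\otimes u$, so that $z^{21}=-z$. We also abbreviate $a_1=a\otimes1$ and $a_2=1\otimes a$.

\begin{lemma}\label{lem:quadratic}
The spaces $\CA_{2\alpha}$, $\CA_{\alpha+\delta}$ and $\CA_{2\delta}$ are spanned by the elements $\langle f\rangle_{\epsilon\epsilon'}$. We have
\[
\langle z\rangle_{\alpha\alpha}=0,\qquad\langle z\rangle_{\alpha\delta}+\langle z\rangle_{\delta\alpha}=0,\qquad\langle a_1-a_2\rangle_{\delta\delta}=0\quad(a\in H),\qquad\langle f_0\rangle_{\delta\delta}=0,
\]
where $f_0=z^3+\frac12\bigl(c_2(S)\otimes1+1\otimes c_2(S)\bigr)z$.
\end{lemma}
\begin{proof}
In class $2\alpha$, the map $p$ is a $\mathbf{P}^1$-bundle and the obstruction bundle has Euler class $z$. Hence $\langle f\rangle_{\alpha\alpha}=\pm(f+f^{21})$ in $\rmH^*(\mathrm{B}\GL_2)$.

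In class $\alpha+\delta$, both stacks of exact sequences are line bundles with first Chern class $z$. Before the sign twist, $\langle z\rangle_{\alpha\delta}$ and $\langle z\rangle_{\delta\alpha}$ are thus both the pushforward of the fundamental class under direct sum. The twist makes them opposite, because $\chi(\alpha,\delta)=-1$. Moreover $\CA_{\alpha+\delta}/\CA_\alpha\CA_\delta=\overline{\CA}_{\alpha+\delta}$ by Proposition~\ref{prop:HN}, and $x_\delta x_\alpha$ generates this module by Lemma~\ref{lem:ranktwo}.

The statements in class $2\delta$ are part of \cite[Theorems~A$'$ and~B]{MMSV}. The CoHA of sheaves of finite length is generated in length one, the elements $ax_\delta$ with $a\in H$ commute, and $\langle f_0\rangle_{\delta\delta}=0$ is the lowest case of the quadratic relation of \emph{loc.\ cit.}\ for $c_1(S)=0$.
\end{proof}

\section{Deformations of the cohomological Hall algebra}

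From now on, $\CB$ is a deformation of $\CA$ over $\kk$. The algebra $\T=\kk\otimes_{\C}\Sym\ft$ acts on each $\CB_v$. The product of $\CB$ is $\T$-linear through the map $\oplus^*\colon\T\to\T\otimes\T$ that sends $t\in\ft$ to $t\otimes1+1\otimes t$. By \S\ref{ss:taut} and the graded Nakayama lemma, all tensor products of the $\CB_v$ are finite $\T$-modules.

\subsection{Semistable quotients}

Let $\CI_v=\sum\CB_w\CB_{w'}$, where the sum is over nonzero $w,w'$ with $w+w'=v$ and $\nu(w)>\nu(w')$. We put $\overline{\CB}_v=\CB_v/\CI_v$.

\begin{lemma}\label{lem:flat}
The $\kk$-module $\overline{\CB}_v$ is free, and $\overline{\CB}_v/\hbar\overline{\CB}_v=\overline{\CA}_v$.
\end{lemma}
\begin{proof}
Lift homogeneous bases of the spaces $L_w$ of Proposition~\ref{prop:HN}, and let $\tilde{L}_w\subseteq\CB_w$ be their $\kk$-spans. By flatness, $\CB_v$ is the direct sum of the free modules $\tilde{L}_{v_1}\otimes\dots\otimes\tilde{L}_{v_k}$ over all types. The summands with $k\geq2$ lie in $\CI_v$. In particular, $\CB_w=\tilde{L}_w+\CI_w$ for all $w$.

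We claim that any product $\CB_{w_1}\cdots\CB_{w_l}\subseteq\CB_v$ lies in the sum of the summands whose path is on or above the upper convex hull of the path of $(w_i)$. Group the factors according to the edges of this hull, and replace each group by $\tilde{L}_w+\CI_w$. One resulting term is the summand attached to the hull. Every other term is a sum of products with a strictly higher hull. There are finitely many hulls, so the claim follows by descending induction.

Hence $\CI_v$ is exactly the sum of the summands with $k\geq2$, and $\overline{\CB}_v\cong\tilde{L}_v$.
\end{proof}

\subsection{The deformed quadratic relations}

The class $x_\epsilon$ has the lowest degree in $\CA_\epsilon$. It therefore has a unique homogeneous lift, again denoted by $x_\epsilon$. This lift generates $\CB_\epsilon$ over $\T$ and is killed by $\partial$. So $\CB_\epsilon=O_\epsilon x_\epsilon$ is free of rank one over a quotient $O_\epsilon$ of $\T$, on which $\partial$ acts as a derivation.

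Let $u\in O_\epsilon$ be the image of $-t_1(\pt)$ if $\epsilon=\alpha$, and of $t_1(1)$ if $\epsilon=\delta$. Then $\partial u=1$, so
\[
O_\epsilon=\sH_\epsilon[u],\qquad\sH_\epsilon=\ker\partial .
\]
We have $\sH_\alpha=\kk$, and $\sH\coloneqq\sH_\delta$ is a graded commutative $\kk$-algebra, free over $\kk$, with $\sH/\hbar\sH=H$. Like $H$, it is generated in degree one.

We fix a homogeneous lift $\int_{\sH}\colon\sH\to\kk$ of $\int_S$. It makes $\sH$ a Frobenius algebra. Let $\Delta\in\sH\otimes\sH$ be its Casimir element, and let $\se\in\sH$ be the image of $\Delta$ under multiplication. Both have degree $2$. We have $(\int_{\sH}\otimes1)\Delta=1$, and the common annihilator of the elements $a_1-a_2$ is the free $\sH$-module generated by $\Delta$. We use the notation $\langle f\rangle_{\epsilon\epsilon'}$ for $f\in O_\epsilon\otimes O_{\epsilon'}$ as before.

\begin{lemma}\label{lem:lift}
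After adding a scalar multiple of $\hbar$ to $u\in O_\delta$, the following relations hold in $\CB$:
\[
\langle z-c\hbar\rangle_{\alpha\alpha}=0,\qquad\langle z-b\hbar\rangle_{\alpha\delta}+\langle z-b\hbar\rangle_{\delta\alpha}=0,\qquad\langle a_1-a_2+k_a\hbar\rangle_{\delta\delta}=0,\qquad\langle f\rangle_{\delta\delta}=0 .
\]
Here $a\in\sH$ is any element of degree one, $b,c,k_a\in\C$, and $f\in(\sH\otimes\sH)[z]$ is a homogeneous lift of $f_0$.
\end{lemma}
\begin{proof}
Let $w\in\{2\alpha,\alpha+\delta,2\delta\}$. The map $\bigoplus_{\epsilon+\epsilon'=w}O_\epsilon\otimes O_{\epsilon'}\to\CB_w$ is surjective by Lemma~\ref{lem:quadratic} and Nakayama. Its target is free, so every homogeneous relation in $\CA_w$ lifts to a homogeneous element of its kernel.

Choose $t\in\ft$ of degree one with $[\partial,t]=1$ in class $w$. The operator $\sum_j(-t)^j\partial^j/j!$ preserves the kernel and is a projection onto $\ker\partial$. The relations of Lemma~\ref{lem:quadratic} are killed by $\partial$, so they have lifts in $\bigoplus(\sH_\epsilon\otimes\sH_{\epsilon'})[z]$. A relation of degree one can only be corrected by scalar multiples of $\hbar$. Translating $u\in O_\delta$ changes the two constants in the second relation by opposite amounts, so we can make them equal.
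\end{proof}

The first relation reads $[ux_\alpha,x_\alpha]=c\hbar x_\alpha^2$. It determines $c$, since $x_\alpha^2\neq0$ in $\CA$. This $c$ is the Planck constant.

\section{Exchange automorphisms}

In this section, we construct the Cartan currents of $\CB$ and compute them on $x_\alpha$ and $x_\delta$.

\subsection{Completions}

For $v\in\Gamma$ and $a\in\C$, let $[v,a]$ be the closed point of $\Spec\T$ given by $\hbar=0$ and $t_d(\gamma)=\frac{a^d}{d!}\int_S\gamma v$. We add such points as linear forms on $\ft$. By the Vandermonde determinant, a finite sum $\sum_a[v_a,a]$ over distinct numbers $a$ determines the classes $v_a$ with $a\neq0$.

Fix $\epsilon$ and put $y=[\epsilon,1]$. Let $\widehat{\CB}_{\epsilon+v}$ be the completion of $\CB_{\epsilon+v}$ at $y$. Let $\CE_v$ be the completion of the $\T\otimes\T$-module $O_\epsilon\otimes\CB_v$ at $(y,0)$. Explicitly,
\[
\CE_v=(\sH_\epsilon\otimes\CB_v)^{\wedge}[[u-1]],
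\]
where $\wedge$ denotes the product of the homogeneous components. The sum $\CE=\bigoplus_v\CE_v$ is an $O_\epsilon$-algebra.

The module $O_\epsilon\otimes\CB_v$ is finite over $\T$ through $\oplus^*$. Its completion at $y$ is thus the direct sum of its completions at the points above $y$, and $\CE_v$ is one of the summands. We complete the maps $g\otimes x\mapsto(gx_\epsilon)x$ and $g\otimes x\mapsto x(gx_\epsilon)$ and restrict them to this summand. This gives two $\T$-linear maps
\[
m,m'\colon\CE_v\longrightarrow\widehat{\CB}_{\epsilon+v} .
\]

\begin{proposition}\label{prop:localization}
The maps $m$ and $m'$ are isomorphisms.
\end{proposition}
\begin{proof}
The target is flat over $\kk$, so by Nakayama it suffices to work modulo $\hbar$. We treat $m=\pm p_*q^!$. The proof for $m'$ is the same with subobjects and quotients exchanged.

\emph{The map $q^!$.} Write $\FM_\epsilon\times\FM_v=\mathfrak{N}\times\BGm$, where $\BGm$ is the factor of $\FM_\epsilon$. After passing to a direct summand, the bundles $C^i$ of \S\ref{ss:product} have weight one for this $\mathbf{G}_{\mathrm{m}}$. The Euler class $e(C^2)$ is then a monic homogeneous polynomial in $u$ with coefficients in $\rmH^*(\mathfrak{N})$. Modulo the ideal of $(y,0)$, we have $u=1$ and the classes of positive degree on $\mathfrak{N}$ are nilpotent. So $e(C^2)$ is invertible after completion.

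Let $\iota\colon\Exact_{\epsilon,v}\to C^1/C^0$ be the inclusion. Then $\iota_*q^!$ is the smooth pullback, which is bijective, multiplied by $e(C^2)$. On the complement of $\Exact_{\epsilon,v}$ the bundle $C^2$ has a nowhere vanishing section, so $e(C^2)$ kills the kernel and the cokernel of $\iota_*$. Hence $q^!$ is bijective after completion at $(y,0)$.

\emph{The map $p_*$.} By Lemma~\ref{lem:quotient}, $p$ is the quotient of a proper $\GL_l$-equivariant map $\tilde{Y}\to Y$. Let $T\subseteq\GL_l$ be a maximal torus. Passing to $T$-equivariant homology is the finite free base change along $\rmH^*_{\GL_l}(\pt)\to\rmH^*_T(\pt)$. So it suffices to show, for each $\xi\in\mathrm{Lie}(T)$, that $p_*$ identifies the completion of $\rmH^{\BM}_T(\tilde{Y})$ at $(\xi,y,0)$ with the completion of $\rmH^{\BM}_T(Y)$ at $(\xi,y)$.

By the localization theorem \cite{AB,GKM}, pushforward from the $\xi$-fixed locus is bijective after localizing at $\xi$. At a point of $Y^\xi$, the element $\xi$ is an endomorphism of the object $F$ and gives an eigenspace decomposition $F=\bigoplus_aF_a$. Let $T_\xi\subseteq T$ be the smallest subtorus whose Lie algebra contains $\xi$. For a connected component $Z$ of $Y^\xi$ we have $\rmH^*_T(Z)=\rmH^*_{T_\xi}(\pt)\otimes\rmH^*_{T/T_\xi}(Z)$. Classes of positive degree in the second factor are nilpotent modulo the ideal of $\xi$. Therefore the fibre of $\rmH^{\BM}_T(Z)$ at $\xi$ is supported at the single point $\sum_a[\ch F_a,a]$.

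It follows that the only components of $Y^\xi$ contributing at $y$ are those on which $F=F_1\oplus F_0$ with $F_1$ of class $\epsilon$. In the same way, the only components of $\tilde{Y}^\xi$ contributing at $(y,0)$ are those on which $\xi$ acts by $1$ on the subobject and by $0$ on the quotient. The second locus maps properly and bijectively onto the first, so it has the same equivariant Borel--Moore homology.
\end{proof}

\begin{theorem}\label{thm:exchange}
The map $\Psi_\epsilon=(m')^{-1}m$ is an automorphism of the algebra $\CE$, and it is linear over $O_\epsilon\otimes\T$.
\end{theorem}
\begin{proof}
Let $\T_v$ be the image of $\T$ in the endomorphisms of $\CB_v$. It is a finitely generated graded algebra. The map $\Psi_\epsilon$ is continuous and commutes with $\oplus^*\T$. For the linearity, it suffices to show that $\oplus^*\T$ is dense in the completion of $O_\epsilon\otimes\T_v$ at $(y,0)$. We check that it surjects onto the cotangent space, and we may work modulo $\hbar$.

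For $d\gg0$, the element $1\otimes t_d(\gamma)$ lies in the square of the maximal ideal. By \eqref{eq:tvalues}, the elements $t_d(\gamma)^\epsilon\otimes1$ with $d\gg0$ give the differential of $u$ and, if $\epsilon=\delta$, all of $\rmH^2(S)$. These span the cotangent space of the first factor. Subtracting them from the other elements $\oplus^*t$ gives the cotangent space of the second factor.

For the multiplicativity, consider the completion of $O_\epsilon\otimes\CB_{v_1}\otimes\CB_{v_2}$ at $(y,0,0)$. By associativity, it has three multiplication maps $m_1,m_2,m_3$ to $\widehat{\CB}_{\epsilon+v_1+v_2}$, which put $x_\epsilon$ on the left, in the middle and on the right. Let $\Psi^{(i)}$ denote $\Psi_\epsilon$ acting on $O_\epsilon$ and $\CB_{v_i}$. By definition, $m_1=m_2\Psi^{(1)}$ and $m_2=m_3\Psi^{(2)}$. If $\mu$ is the product of $\CE$, then $m_1=m\mu$ and $m_3=m'\mu$. Thus $\Psi_\epsilon\mu=\mu\Psi^{(2)}\Psi^{(1)}$.
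\end{proof}

\subsection{The exchange functions}

By Theorem~\ref{thm:exchange}, $\Psi_\epsilon$ acts on $\CE_{\epsilon'}$ as multiplication by a unit $R_{\epsilon\epsilon'}$ of the completion of $O_\epsilon\otimes O_{\epsilon'}$. This completion contains $O_\epsilon\otimes O_{\epsilon'}$, and monic homogeneous polynomials in $z$ are invertible in it.

\begin{proposition}\label{prop:R}
There are $\kappa\in\C$ and a homogeneous lift $\sigma\in\sH$ of $c_2(S)$ such that $f+f^{21}=-2\kappa\hbar\Delta$ and
\[
R_{\alpha\alpha}=\frac{z+c\hbar}{z-c\hbar},\qquad R_{\alpha\delta}=R_{\delta\alpha}=\frac{z+b\hbar}{z-b\hbar},\qquad R_{\delta\delta}=1+\frac{2\kappa\hbar\Delta}{z^3+\sigma z-\kappa\hbar\se} .
\]
\end{proposition}
\begin{proof}
If $\epsilon\neq\epsilon'$, then $(y,0)$ is the only point above $y$ in the support of $O_\epsilon\otimes O_{\epsilon'}$. A relation $\langle g\rangle_{\epsilon\epsilon'}+\langle g'\rangle_{\epsilon'\epsilon}=0$ then gives $R_{\epsilon\epsilon'}g=-(g')^{21}$. If $\epsilon=\epsilon'$, the points above $y$ are $(y,0)$ and $(0,y)$. The image of $\langle g\rangle_{\epsilon\epsilon}$ in $\widehat{\CB}_{2\epsilon}$ is $m(g)+m'(g^{21})$, so a relation $\langle g\rangle_{\epsilon\epsilon}=0$ gives $R_{\epsilon\epsilon}g=-g^{21}$. With Lemma~\ref{lem:lift}, this proves the formulas for $R_{\alpha\alpha}$, $R_{\alpha\delta}$ and $R_{\delta\alpha}$. For $R=R_{\delta\delta}$, it gives
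\[
Rf=-f^{21},\qquad R\,(a_1-a_2+k_a\hbar)=a_1-a_2-k_a\hbar .
\]
The first equation shows that $R\equiv1$ modulo $\hbar$, so $R+1$ is a unit. Applying the multiplication $\sH\otimes\sH\to\sH$ to the second equation, we get $k_a=0$. Hence $R-1$ is killed by all $a_1-a_2$, and so is $f+f^{21}=(1-R)f$.

Therefore $f+f^{21}\in\sH[z]\Delta$. It has degree three and vanishes modulo $\hbar$, so it equals $-2\kappa\hbar\Delta$ for a scalar $\kappa$. Then $R=1+2\kappa\hbar\Delta/f$. In this expression we may replace $f$ by its image $\bar{f}\in\sH[z]$ under multiplication. We have $\bar{f}(z)+\bar{f}(-z)=-2\kappa\hbar\se$, and $\bar{f}$ lifts $z^3+c_2(S)z$. Thus $\bar{f}=z^3+\sigma z-\kappa\hbar\se$.
\end{proof}

\section{Derivations commuting with the raising operators}

\subsection{Tautological derivations}

Let $\tilde{\ft}=\kk\otimes_{\C}\bigoplus_{d\geq0}t_d(H)$. An element $t\in\tilde{\ft}$ acts on $\CB_\epsilon$ by an element $t^\epsilon\in O_\epsilon$, and $t\mapsto t^\epsilon$ commutes with $\partial$. The action on points determines the action on $\CO_S[1]$ up to a linear polynomial.

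\begin{lemma}\label{lem:lambda}
The map $t\mapsto t^\delta$ is surjective. There is a unique $\kk$-linear map $\lambda\colon\sH[u]\to\kk[u]$ with $\lambda(t^\delta)=\partial^2t^\alpha$ for all $t\in\tilde{\ft}$. It has degree $-2$, and $\lambda(a\,g(u))=\sum_j\lambda_j(a)\,\partial^jg(u)$ for linear forms $\lambda_j\colon\sH\to\kk$. The series $\Lambda=\sum_j\lambda_js^j$ satisfies
\begin{equation}\label{eq:lambda}
\Lambda(a)\equiv-\int_Sa\,(1+2s^2\,\pt)\pmod{\hbar}.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:tvalues}, the reduction of $t\mapsto t^\delta$ modulo $\hbar$ is surjective, and it is bijective in degrees at least two. By flatness, the map itself is surjective and its kernel is generated in degrees at most one. So $\partial^2$ kills the kernel, and $\lambda$ is well defined. It commutes with $\partial$, so it is a differential operator with constant coefficients, possibly of infinite order. Formula \eqref{eq:lambda} follows from \eqref{eq:tvalues} with $\gamma=a\td_S$.
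\end{proof}

\subsection{Arbitrary derivations}

\begin{theorem}\label{thm:derivations}
Let $D$ be a homogeneous derivation of $\CB$ that preserves each $\CB_v$ and commutes with $\T$. Write $Dx_\epsilon=D^\epsilon x_\epsilon$ with $D^\epsilon\in O_\epsilon$. Then $\partial^2D^\alpha=\lambda(D^\delta)$.
\end{theorem}
\begin{proof}
After subtracting an element of $\tilde{\ft}$, we may assume that $D^\delta=0$. We must show that $g(u)\coloneqq D^\alpha$ satisfies $g''=0$. Let $d$ be the degree of $D$. Choose $n$ large enough that $d\leq2n-2$ and the bijectivity in Lemma~\ref{lem:ranktwo}(1) holds, and let $v=2\alpha+(2n+1)\delta$.

Let $\zeta=-t_1(\pt)$. Then $\zeta^\alpha=u$, and $\zeta^\delta=k\hbar$ for some $k\in\C$ by \eqref{eq:tvalues}. For $y_j=x_\delta^jx_\alpha$, we get
\[
Dy_j=x_\delta^j\cdot g(u)x_\alpha=g(\zeta-jk\hbar)\,y_j .
\]
On the other hand, $D$ preserves $\CI_v$, so it acts on $\overline{\CB}_v$. This $\T$-module is cyclic by Lemmas~\ref{lem:ranktwo}(1) and~\ref{lem:flat}. Hence $D$ acts on it by some $\xi\in\T$ of degree $d$. Put
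\[
\eta=\oplus^*\xi-g(\zeta-(n+1)k\hbar)\otimes1-1\otimes g(\zeta-nk\hbar)\in\T\otimes\T .
\]
By the Leibniz rule, the product of $\eta\eta'\cdot(y_{n+1}\otimes y_n)$ vanishes in $\overline{\CB}_v$ for every $\eta'\in\T\otimes\T$.

Suppose that $\eta\neq0$. Write $\eta=\hbar^j\eta_0$, with $j<N$ and $\eta_0$ homogeneous and nonzero modulo $\hbar$. Since $\overline{\CB}_v$ is free, the product of $\eta_0\eta'\cdot(y_{n+1}\otimes y_n)$ vanishes in $\overline{\CA}_v$ for every $\eta'$. By Lemma~\ref{lem:ranktwo}(1), $\eta_0$ defines a nonzero class of degree at most $d$ on $\FU_{v'}\times\FU_{v''}$, and every class on this stack comes from some $\eta'$. This contradicts parts (2) and (3) of the same lemma.

Thus $\eta=0$. Choose a basis of $\ft$ containing $\zeta$, and set the other basis elements to zero. We obtain the polynomial identity
\[
\xi(\zeta_1+\zeta_2)=g(\zeta_1-(n+1)k\hbar)+g(\zeta_2-nk\hbar).
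\]
The mixed second derivative gives $\xi''=0$, and therefore $g''=0$.
\end{proof}

\section{The index formula and the vanishing of the Planck constant}

\subsection{The index formula}

\begin{theorem}\label{thm:index}
We have $\kappa=c=-2b$, and \eqref{eq:index} holds.
\end{theorem}
\begin{proof}
\emph{Step 1: logarithmic derivatives.} Let $\partial_u$ be the derivative on the factor $O_\epsilon$ of $\CE$. By Theorem~\ref{thm:exchange}, $\Psi_\epsilon^{-1}\partial_u\Psi_\epsilon-\partial_u$ is a derivation of $\CE$ that is linear over $O_\epsilon\otimes\T$. It multiplies $x_{\epsilon'}$ by
\[
\theta_{\epsilon\epsilon'}(z)=R_{\epsilon\epsilon'}^{-1}\,\partial_zR_{\epsilon\epsilon'}\in z^{-1}(\sH_\epsilon\otimes\sH_{\epsilon'})[[z^{-1}]],
\]
which is homogeneous of degree $-1$.

Set $u=1$ in this derivation, expand it in a homogeneous basis of $\sH_\epsilon$, and take homogeneous components. Each component is a derivation of $\CB$ to which Theorem~\ref{thm:derivations} applies. On $O_{\epsilon'}$, whose variable we call $u'$, we have $z=1-u'$ and $\partial=-\partial_z$. Summing over the components gives
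\begin{equation}\label{eq:theta}
\partial_z^2\theta_{\epsilon\alpha}=\sum_j(1\otimes\lambda_j)(-\partial_z)^j\theta_{\epsilon\delta}
\end{equation}
at $z=1-u'$. Both sides are homogeneous series in $z^{-1}$, so they are determined by their values at $z=1$. Hence \eqref{eq:theta} is an identity of series.

Let $\theta\mapsto\hat{\theta}$ be the Borel transform $z^{-k-1}\mapsto s^k/k!$. It sends $(z-\tau)^{-1}$ to $e^{\tau s}$ and turns $-\partial_z$ into multiplication by $s$. Then \eqref{eq:theta} becomes
\begin{equation}\label{eq:borel}
s^2\hat{\theta}_{\epsilon\alpha}=(1\otimes\Lambda)\hat{\theta}_{\epsilon\delta} .
\end{equation}

\emph{Step 2: the transforms.} Proposition~\ref{prop:R} gives
\[
\hat{\theta}_{\alpha\alpha}=-2\sinh(c\hbar s),\qquad\hat{\theta}_{\alpha\delta}=\hat{\theta}_{\delta\alpha}=-2\sinh(b\hbar s).
\]
Put $\pi=\kappa\hbar\se$ and $p_\pm=z^3+\sigma z\pm\pi$. Since $\Delta^2=\se\Delta$, we have $\Delta R_{\delta\delta}=\Delta\,p_+/p_-$, and therefore
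\[
\theta_{\delta\delta}=-\kappa\hbar\Delta\,\frac{2(3z^2+\sigma)}{p_+p_-} .
\]
To transform the fraction, we treat $\sigma$ and $\pi$ as indeterminates, so that $p_\pm=\prod_i(z\pm\tau_i)$ with $\sum_i\tau_i=0$. The fraction multiplied by $\pi=\tau_1\tau_2\tau_3$ is $p_-'/p_--p_+'/p_+$. The Borel transform of this difference is
\[
2\sum_i\sinh(\tau_is)=8\prod_i\sinh(\tau_is/2)=\pi s^3\hat{A}(\sigma,\pi;s)^{-1}.
\]
Writing $\hat{A}=\hat{A}(\sigma,\kappa\hbar\se;s)$, we obtain $\hat{\theta}_{\delta\delta}=-\kappa\hbar s^3\hat{A}^{-1}\Delta$.

\emph{Step 3: elimination of $\Lambda$.} For $\epsilon=\alpha$ and $\epsilon=\delta$, equation \eqref{eq:borel} now reads
\begin{align}
s^2\sinh(c\hbar s)&=\sinh(b\hbar s)\,\Lambda(1),\label{eq:first}\\
2\sinh(b\hbar s)\,\hat{A}&=\kappa\hbar s\,(1\otimes\Lambda)\Delta .\label{eq:second}
\end{align}
By \eqref{eq:lambda}, we have $\Lambda(1)\equiv-2s^2$ and $(1\otimes\Lambda)\Delta\equiv-(1+2s^2\,\pt)$ modulo $\hbar$. Reducing the two equations modulo $\hbar^2$ gives $c=-2b$ and $\kappa=-2b$. Applying $\int_{\sH}$ to \eqref{eq:second} gives
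\[
2\sinh(b\hbar s)\int_{\sH}\hat{A}=\kappa\hbar s\,\Lambda(1).
\]
We multiply by $\sinh(b\hbar s)$ and use \eqref{eq:first}. The result is \eqref{eq:index}.
\end{proof}

\subsection{An algebraic Atiyah--Hirzebruch theorem}

\begin{lemma}\label{lem:AH}
There is an integer $N_1$ with the following property. For every commutative unital $\C$-algebra $K$ of dimension $24$, every linear form $\ell$ on $K$ and all $\sigma,\pi\in K$,
\[
\ell\bigl(\hat{A}(\sigma,\pi;s)\bigr)\not\equiv s^3\coth(s/2)\pmod{s^{N_1}} .
\]
\end{lemma}
\begin{proof}
The tuples $(K,\ell,\sigma,\pi)$, together with a basis of $K$, are the points of an affine scheme of finite type. Each coefficient of the difference of the two series is a regular function on it. By noetherianity, it suffices to show that the two series are never equal.

We replace $K$ by a finite free extension in which $z^3+\sigma z-\pi=\prod_i(z-\tau_i)$, and we extend $\ell$. In each local factor of $K$, write $\tau_i=a_i+\rho_i$ with $a_i\in\C$ and $\rho_i$ nilpotent. With $\phi(x)=(x/2)/\sinh(x/2)$, the series
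\[
\phi(\tau_is)=\sum_k\phi^{(k)}(a_is)\frac{(\rho_is)^k}{k!}
\]
is a finite sum of meromorphic functions on $\C$. An equality of our two series would thus be an equality of meromorphic functions.

Let $s\to\infty$ along a ray on which $\mathrm{Re}(s)>0$, and $\mathrm{Re}(a_is)\neq0$ for every nonzero $a_i$ in every local factor. If $a_i\neq0$, then $\phi(\tau_is)$ decays exponentially. If $a_i=0$, it is an even polynomial in $s$. Hence $\ell(\hat{A})=P(s)+o(1)$ for an even polynomial $P$. On the same ray, $s^3\coth(s/2)=s^3+o(1)$. So the two functions are different.
\end{proof}

\begin{theorem}\label{thm:main}
Let $N_0=\max(7,N_1)$ and $N_0\leq N\leq\infty$. For every polarized K3 surface and every deformation of $\CA$ over $\C[\hbar]/(\hbar^N)$, we have $c=b=\kappa=0$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:index}, it suffices to show that $c=0$. If $c\neq0$, we rescale $\hbar$ so that $c=1$. The series $2\sinh^2(\hbar s/2)$ is $\hbar^2s^2$ times a unit, so \eqref{eq:index} gives
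\[
\int_{\sH}\hat{A}(\sigma,\hbar\se;s)\equiv\hbar s^3\coth(\hbar s/2)\pmod{\hbar^{N-2}} .
\]
On both sides, the coefficient of $s^k$ is homogeneous of degree $k-2$.

In a homogeneous basis of $\sH$, the structure constants, their associativity relations, the trace and the elements $\sigma$ and $\hbar\se$ involve only powers $\hbar^j$ with $j\leq6$. Since $N\geq7$, we can lift these data to $\C[\hbar]$ and set $\hbar=1$. We get a commutative algebra of dimension $24$ for which the two series of Lemma~\ref{lem:AH} agree modulo $s^N$. This contradicts that lemma.
\end{proof}

Definition~\ref{def:deformation} makes sense over any finitely generated commutative graded algebra $B=\C\oplus B_1\oplus B_2\oplus\cdots$. The proof of Lemma~\ref{lem:lift} then gives a unique $\hbar_{\CB}\in B_1$ with $[e_1,e_0]=\hbar_{\CB}\,e_0^2$. Extra parameters do not remove the obstruction.

\begin{corollary}\label{cor:nilpotent}
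For every deformation $\CB$ of $\CA$ over such an algebra $B$, the element $\hbar_{\CB}$ is nilpotent.
\end{corollary}
\begin{proof}
A point $\varphi\colon B\to\C$ defines a graded homomorphism $B\to\C[\hbar]$, $a\mapsto\varphi(a)\hbar^{\deg a}$. The base change of $\CB$ has Planck constant $\varphi(\hbar_{\CB})$, which vanishes by Theorem~\ref{thm:main}. We conclude by the Nullstellensatz.
\end{proof}

\begin{remark}
In a family of K3 surfaces, the Hodge class takes the place of the weight of the symplectic form. Van der Geer and Katsura \cite{GK} use Grothendieck--Riemann--Roch to bound its order of nilpotence. Corollary~\ref{cor:nilpotent} is an analogue for deformations that need not come from geometry.
\end{remark}

\begin{remark}
We do not determine the least possible $N_0$, and we do not classify the deformations with Planck constant zero. We also make no claim about deformations of smaller algebras, such as the CoHA of points alone. The proof of Theorem~\ref{thm:derivations} uses the full moduli spaces of stable sheaves of rank two with large second Chern class.
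\end{remark}

\end{document}
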